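\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ms}{\mathscr}
\newcommand{\Pic}{\operatorname{Pic}}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}
\title[The branch quartic of twistor spaces on $4\CP^2$]
{The branch quartic of generic Moishezon twistor spaces on $4\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of Honda's theorem on generic Moishezon twistor spaces on $4\CP^2$. The theorem presents these spaces as double covers of a scroll in $\CP^4$, branched along a quartic of the form $z_0z_3z_4f=Q^2$. We show that the half-anticanonical ring is free of rank two over a polynomial ring, with one explicit section $\sigma$ as the extra generator. The quadric $Q$ is the real part of $\sigma$, the product of the four linear forms is $\sigma\ol\sigma$, and the quartic is the discriminant of the quadratic equation satisfied by $\sigma$.
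\end{abstract}
\maketitle

\section{Introduction}
By the work of Poon \cite{P92} and Kreussler--Kurke \cite{KK92}, a generic twistor space of positive type on $3\CP^2$ is bimeromorphic to a double cover of $\CP^3$. The equation of the branch surface sets a product of four linear forms equal to the square of a quadratic form. Honda \cite{Hon10} found the counterpart of this on $4\CP^2$. For any twistor space $Z$ on $4\CP^2$ containing a certain rational surface $S$ as a real half-anticanonical divisor, he proved that (i) the anticanonical map has as its image the scroll $Y=\{z_0^2=z_1z_2\}\subset\CP^4$, (ii) blowing up two rational curves turns this map into a morphism of degree two, and (iii) the branch divisor $B$ is cut out on $Y$ by
\begin{align}\label{intro1}
z_0z_3z_4\,f(z_0,\dots,z_4)=Q(z_0,\dots,z_4)^2.
\end{align}
Here $f$ is a real linear form, and $Q$ is the essentially unique real quadratic form vanishing on five distinguished curves on $B$, called the double curves. Assertion (iii) is the main theorem of that paper \cite[Theorem 4.5]{Hon10}.

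In this paper we give a much shorter proof of all of (i)--(iii). Let $F$ be the half-anticanonical bundle. There are divisors $D_1,D_2$ of degree one and $X_1,X_2,X_3$ of degree two on $Z$ whose sum belongs to $|4F|$. Let $\sigma$ be a section defining this sum. Pairing each component with its conjugate, we get
\[
\sigma\ol\sigma=z_0\xi_1\xi_2\xi_3,
\]
where the $\xi_i$ are real linear forms on $\CP^4$. Now $h^0(4F)=15$, while the quadratic forms on $Y$ make up a subspace of dimension $14$. So after a change of the phase of $\sigma$, its real part is a quadratic form $Q$, and
\[
\Big(\frac{\sigma-\ol\sigma}2\Big)^2=Q^2-z_0\xi_1\xi_2\xi_3.
\]
This is the equation of the double cover.

The main tool for justifying this is the ring $R=\bigoplus_{m\ge0}H^0(Z,mF)$. In Section \ref{s:S} we make the necessary computations on $S$. In Section \ref{ss:div} we extend five curves on $S$ to the divisors $D_j$ and $X_i$. In Section \ref{ss:ring} we observe that $D_1\cap D_2$ is a single smooth rational curve. Its normal bundle forces all sections to vanish along it to high order, and the resulting bound on $h^0(mF)$ determines $R$. In Section \ref{s:eq} we read off the branch divisor from $R$, identify $Q$ with the quadric through the double curves, and state the main theorem (Theorem \ref{thm:main}). We also find that the sections $z_0,\dots,z_4$ chosen in \cite{Hon10} are linearly dependent for some special $S$. Our statement covers these cases as well (Remark \ref{rem:coord}).

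We should explain the relation with earlier work. The proof in \cite{Hon10} first modifies $Z$ by blowups, flops and a contraction, and determines the class of $B$. It then constructs $Q$ by interpolation through the $26$ intersection points of the double curves, and compares $Q^2$ with the unknown quartic on one surface after another. The same plan is followed in \cite{Hon14} and \cite{Hon15}, the latter with an improved last step. None of these steps is needed here. An equation of the same shape holds for a far wider class of twistor spaces on $n\CP^2$ \cite{Hon23}. We do not treat that generality, nor the results of \cite{Hon10} on existence, singularities and moduli.

Several ingredients are borrowed. The divisors $X_i$, and the way of obtaining them from $S$, are Honda's \cite[Proposition 4.1]{Hon10}, and the divisors $D_j$ are well known \cite{P92,Kr98}. We construct all of them below. Products of a section with its conjugate are used in \cite[Section 2.2]{Hon14} to find equations of birational anticanonical images. The description of meromorphic functions through $R$ is due to Poon \cite{P88}. Computing a section ring by restriction to an anticanonical curve is standard for del Pezzo surfaces \cite[III.3]{Ko96}, and on a general plane of $Y$ the equation \eqref{intro1} is the classical one for a quartic curve with four syzygetic bitangents \cite[Chapter 6]{Do12}. What we add is the use of the section $\sigma$ and the determination of $R$.

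\medskip\noindent
{\bf Notations and Conventions.}
A bar denotes conjugation by the real structure. We write line bundles additively and often identify a divisor with its line bundle. The zero divisor of a section $g$ is $(g)$. The degree of a line bundle on $Z$ is its degree on a twistor line, so that $\deg F=2$.

\section{The rational surface and its pluri-anticanonical systems}\label{s:S}
We recall the surface of \cite[Section 2]{Hon10} in convenient coordinates. Give $\CP^1\times\CP^1$ the real structure $(x,y)\mapsto(1/\ol x,-1/\ol y)$, and put
\[
C_1=\{x=0\},\quad \ol C_1=\{x=\infty\},\quad C_2=\{y=0\},\quad \ol C_2=\{y=\infty\}.
\]
Take any distinct $y_1,y_2,y_3\in\CC^*$ and any $b\in\CC^*$. Let $S$ be the blowup at the points $q_i=(0,y_i)$ $(1\le i\le3)$, $q_4=(b,0)$ and their conjugates, with exceptional curves $e_i$ and $\ol e_i$. We keep the names of the four curves for their strict transforms, so $C_1^2=-3$ and $C_2^2=-1$. Define
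\[
N=C_1+\ol C_1,\qquad E=C_2+\ol C_2,\qquad C=N+E,\qquad P=N+2E.
\]
Then $C$ is an anticanonical cycle, and
\[
C\cdot C_1=-1,\qquad P\cdot C_1=1,\qquad P\cdot C_2=0.
\]

\begin{proposition}\label{prop:S}
{\rm(i)} We have $h^0(S,C)=1$. The group $H^1(S,\ms L)$ vanishes if $\ms L$ is $\ms O_S$, $E$, $C$, $e_i-\ol e_i$, or $-G$ for a connected reduced curve $G$.

{\rm(ii)} Restriction maps $H^0(C,P)$ isomorphically onto $H^0(C_1,\ms O(1))$ and onto $H^0(\ol C_1,\ms O(1))$.

{\rm(iii)} For $k\ge0$ we have $h^0(S,kP+E)=h^0(S,kP)\le k^2+k+1$.
\end{proposition}

\begin{proof}
Since $S$ is rational, $H^1(\ms O_S)=0$, and hence $H^1(-G)=0$. If $\ms L$ has degree $-1$ on each component of a disjoint union $G'$ of smooth rational curves, then $\ms L$ and $\ms L-G'$ have the same cohomology. Applying this to
\[
(\ms L,G')=(E,E),\quad (C,N),\quad (e_i-\ol e_i,e_i),\quad (kP+E,E),
\]
we get (i) and the equality in (iii).

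As $P$ is trivial on $C_2$ and $\ol C_2$, a section of $kP$ over $C$ is a pair of sections of $\ms O(k)$, on $C_1$ and on $\ol C_1$, whose values at the two nodes correspond. This gives (ii), and also $h^0(C,kP)=2k$ for $k\ge1$. Since $kP-C=(k-1)P+E$, it follows that $h^0(S,kP)\le h^0(S,(k-1)P)+2k$, which proves (iii).
\end{proof}

The next proposition supplies the curves which will be extended to the divisors $X_i$.

\begin{proposition}\label{prop:Gamma}
Let $\{i,j,k\}=\{1,2,3\}$ and $a_i=-\ol y_iy_jy_k/|b|^2$. The system $|C+e_i-\ol e_i|$ has exactly one member. It is of the form $\ol C_1+\Gamma_i$, where $\Gamma_i$ is effective and meets $C$ only at the point $y=a_i$ of $\ol C_1$, with multiplicity one.
\end{proposition}

\begin{proof}
The curve of bidegree $(1,2)$ given by
\[
\ol b\,x\,(y+1/\ol y_i)(y-a_i)=(y-y_j)(y-y_k)
\]
cuts $C_1,C_2,\ol C_1,\ol C_2$ in the divisors $q_j+q_k$, $q_4$, $\ol q_i+(\infty,a_i)$, $\ol q_4$ respectively. Its total transform minus $e_j+e_k+e_4+\ol e_i+\ol e_4$ is the required $\Gamma_i$. The bundle $C+e_i-\ol e_i$ has degrees $0,1,-2,1$ on the four curves, so a section over $C$ is determined by its constant value on $C_1$. As $H^0(S,e_i-\ol e_i)=0$, the member is unique.
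\end{proof}

\section{Analysis of the half-anticanonical ring}\label{s:ring}
From now on $t:Z\to4\CP^2$ is any twistor space containing $S$ as a real member of $|F|$. By adjunction $F|_S\simeq\ms O_S(C)$.

\subsection{Divisors of degree one and two}\label{ss:div}
The self-dual structure is of positive type. Indeed, otherwise Gauduchon's vanishing theorem \cite{G91} says that every section of $F$ comes from an anti-self-dual $2$-form which is parallel for a metric of constant scalar curvature. This is impossible, because $H^0(F)\ne0$ and $b_2^-(4\CP^2)=0$. We can therefore use the following general facts \cite{Hi80,Hi81}; for (a) and (b) in this form see \cite[Section 2]{Kr98}.
\begin{itemize}
\item[(a)] $\Pic Z\simeq H^2(Z,\ZZ)$ is torsion free, and $\deg:\Pic Z\to\ZZ$ is surjective with kernel $t^*H^2(4\CP^2,\ZZ)$.
\item[(b)] (Hitchin's vanishing theorem) If $\deg\ms L\le-2$, then $H^1(Z,\ms L)=0$.
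\item[(c)] A non-zero effective divisor has positive degree. (A twistor line meeting it deforms to a curve which meets it but does not lie in it.)
\end{itemize}
Conjugation acts as $-1$ on $t^*H^2(4\CP^2,\ZZ)$. Applying this to $2\ms L-(\deg\ms L)F$, we obtain
\begin{align}\label{conj}
\ms L+\ol{\ms L}=(\deg\ms L)F\qquad\text{for all }\ms L\in\Pic Z.
\end{align}

\begin{proposition}\label{prop:ext}
{\rm(i)} The restriction $\Pic Z\to\Pic S$ is injective. Every class $G$ on $S$ with $G+\ol G\sim dC$ is the restriction of a bundle of degree $d$.

{\rm(ii)} If $\deg\ms L\le0$ and $H^1(S,\ms L)=0$, then $H^1(Z,\ms L)=0$. Also $H^1(Z,F)=0$.
\end{proposition}

\begin{proof}
By \eqref{conj}, bundles of degree zero restrict into the lattice
\[
\Lambda=\{G\in\Pic S\mid\ol G=-G\}=\textstyle\bigoplus_{i=1}^4\ZZ(e_i-\ol e_i),
\]
which has discriminant $2^4$. As $t|_S$ has degree two, pulling back by it multiplies the unimodular form of $4\CP^2$ by $\pm2$. So the bundles of degree zero map bijectively onto $\Lambda$. Now (i) follows from (a) and \eqref{conj}.

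For (ii), apply (b) and the exact sequence
\begin{align}\label{ses}
0\lra\ms L-F\lra\ms L\lra\ms L|_S\lra0.
\end{align}
In particular $H^1(\ms O_Z)=0$. Then \eqref{ses} for $\ms L=F$ and $H^1(S,C)=0$ give $H^1(Z,F)=0$.
\end{proof}

Let $\alpha_i\in\Pic Z$ be the bundle restricting to $e_i-\ol e_i$.

\begin{proposition}\label{prop:div}
{\rm(i)} There are effective divisors $D_1,D_2$ of degree one with $D_1|_S=C_1+C_2$ and $D_2|_S=C_1+\ol C_2$. The system $|F|$ is a pencil, and its reducible members are $D_1+\ol D_1$ and $D_2+\ol D_2$.

{\rm(ii)} For $1\le i\le3$ the system $|F+\alpha_i|$ has a unique member $X_i$. It is irreducible, and $X_i|_S=\ol C_1+\Gamma_i$.

{\rm(iii)} $D_1+D_2+X_1+X_2+X_3\in|4F|$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:ext} (i), the class of each of the five curves is the restriction of a bundle $\ms L$ of degree one or two. The restriction of $\ms L-F$ is $-(\ol C_1+\ol C_2)$, $-(\ol C_1+C_2)$ or $e_i-\ol e_i$. So $H^1(Z,\ms L-F)=0$ by Propositions \ref{prop:S} (i) and \ref{prop:ext} (ii), and $H^0(Z,\ms L-F)=0$ by (c). Hence $H^0(Z,\ms L)\simeq H^0(S,\ms L)$, and each curve extends to a unique divisor.

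Divisors of degree one are irreducible by (c), so $D_1+\ol D_1$ and $D_2+\ol D_2$ are distinct members of $|F|$. Since $h^0(F)\le1+h^0(S,C)=2$, they span it. Any effective $D$ of degree one satisfies $D|_S+\ol D|_S=C$ by \eqref{conj}, and so is one of $D_1,D_2,\ol D_1,\ol D_2$. A reducible divisor of degree two is a sum of two of these. This determines the reducible members of $|F|$. It also shows that $X_i$ is irreducible, because $\Gamma_i\not\subset C$.

Finally $\sum_{i=1}^3(e_i-\ol e_i)\sim\ol C_1-C_1$. Thus the divisor in (iii) restricts to the class $2C_1+E+3C+\ol C_1-C_1=4C$, and Proposition \ref{prop:ext} (i) gives (iii).
\end{proof}

\subsection{Structure of the ring}\label{ss:ring}
Put $R_m=H^0(Z,mF)$. The domain $R=\bigoplus_{m\ge0}R_m$ carries a conjugation, since $F=\ms O(S)$ and $S$ is real. Choose real sections $u,u_1,u_2\in R_1$ and $\xi_1,\xi_2,\xi_3\in R_2$, and a section $\sigma\in R_4$, with
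\begin{gather*}
(u)=S,\qquad(u_j)=D_j+\ol D_j,\qquad(\xi_i)=X_i+\ol X_i,\\
(\sigma)=D_1+D_2+X_1+X_2+X_3.
\end{gather*}
Any two of $u,u_1,u_2$ form a basis of $R_1$, and their common zero set is $C$. Put $z_0=u_1u_2$, $z_1=u_1^2$, $z_2=u_2^2$. Two real sections with the same divisor differ by a real factor, so after rescaling $\xi_3$ we have
\begin{align}\label{norm}
\sigma\ol\sigma=z_0\xi_1\xi_2\xi_3.
\end{align}

The following proposition is the key to the size of $R$.

\begin{proposition}\label{prop:order}
The ideal sheaf $I$ of $C_1$ in $Z$ satisfies $I/I^2\simeq\ms O(2)^{\oplus2}$. Every element of $R_m$ vanishes to order at least $m/2$ along $C_1$ and $\ol C_1$. Further,
\begin{align}\label{bound}
\dim R_m-\dim R_{m-1}\le k^2+k+1,\qquad k=\lfloor m/2\rfloor.
\end{align}
\end{proposition}

\begin{proof}
As $u$ is a linear combination of $u_1$ and $u_2$, it lies in the ideal of $D_1\cap D_2$. So as complex spaces
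\[
D_1\cap D_2=D_1\cap D_2\cap S=(C_1+C_2)\cap(C_1+\ol C_2)=C_1.
\]
Since $D_j\cdot C_1=-3+1=-2$, we get $I/I^2\simeq\ms O(2)^{\oplus2}$. Hence $mF\otimes I^r/I^{r+1}$ is a sum of copies of $\ms O(2r-m)$, which has no sections for $r<m/2$. This and its conjugate prove the second claim.

Write $m=2k+\varepsilon$. Restriction to $S$ now embeds $R_m/uR_{m-1}$ in the space of sections of $mC-(k+\varepsilon)N=kP+\varepsilon E$. So \eqref{bound} follows from Proposition \ref{prop:S} (iii).
\end{proof}

Let $n$ be a defining section of $N$ on $S$. By the proposition we can define a ring homomorphism $\rho$ on the even part of $R$ by
\[
\rho:R_{2k}\lra H^0(C,kP),\qquad\rho(g)=\big(g|_S/n^k\big)\big|_C.
\]
The sections $z_i|_S/n$, $\xi_i|_S/n$ and $\sigma|_S/n^2$ have the divisors $C+E$, $\Gamma_i+\ol\Gamma_i$ and $\ol C_1+E+\Gamma_1+\Gamma_2+\Gamma_3$ respectively. From Proposition \ref{prop:Gamma} we therefore get:
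\begin{itemize}
\item[(R1)] $\rho(z_0)=\rho(z_1)=\rho(z_2)=0$.
\item[(R2)] On $\ol C_1$, the section $\rho(\xi_i)$ vanishes exactly at $y=a_i$.
\item[(R3)] $\rho(\sigma)$ is zero on $\ol C_1$, and on $C_1$ it vanishes exactly at the two nodes of $C$. Likewise $\rho(\ol\sigma)$ is zero on $C_1$.
\end{itemize}
The map $\rho:R_2\to H^0(C,P)$ is surjective, because $H^1(S,P-C)=H^1(S,E)=0$ and $H^1(Z,F)=0$. Fix real sections $v_1,v_2\in R_2$ which it maps to a basis. By Proposition \ref{prop:S} (ii), $\rho(v_1)$ and $\rho(v_2)$ are homogeneous coordinates on $C_1$ and on $\ol C_1$.

\begin{proposition}\label{prop:ring}
The subring $A=\CC[u_1,u_2,v_1,v_2]$ is a polynomial ring with weights $1,1,2,2$, and $R$ is a free $A$-module with basis $1,\sigma$.
\end{proposition}

\begin{proof}
Suppose $\varphi+\psi\sigma=0$ is a non-trivial homogeneous relation, where $\varphi,\psi$ are polynomials in $u,u_1,v_1,v_2$. Cancel the common powers of $u$, restrict to $S$, and cancel the common powers of $u_1$. We get a relation on $S$ in which some term is free of $u_1$. Its weight is then even, so $u_1$ occurs only through $z_1$. By (R1), applying $\rho$ gives
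\[
\varphi_0(\rho(v_1),\rho(v_2))+\psi_0(\rho(v_1),\rho(v_2))\,\rho(\sigma)=0
\]
with binary forms $\varphi_0,\psi_0$ not both zero. But by (R3), restriction to $\ol C_1$ gives $\varphi_0=0$, and then restriction to $C_1$ gives $\psi_0=0$.

Thus $A$ is a polynomial ring and $A\oplus A\sigma\subset R$. With $k=\lfloor m/2\rfloor$, the dimension of $A\oplus A\sigma$ grows from weight $m-1$ to weight $m$ by
\[
\binom{k+2}2+\binom k2=k^2+k+1.
\]
By \eqref{bound} the inclusion is an equality.
\end{proof}

\section{Equation of the branch divisor}\label{s:eq}
\subsection{The double covering}
By Proposition \ref{prop:ring}, $z_0,z_1,z_2,v_1,v_2$ is a basis of $R_2=A_2$, and the even part of $A$ is the homogeneous coordinate ring of the scroll $Y=\{z_0^2=z_1z_2\}\subset\CP^4$. So $Y$ is the image of the anticanonical map $\Phi$. The $\xi_i$ are real linear forms on $\CP^4$, and $A_4$ is the space of quadratic forms on $Y$. We write $l=\{z_0=z_1=z_2=0\}$ for the singular line of $Y$.

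Conjugation acts on the one-dimensional space $R_4/A_4$. Multiplying $\sigma$ by a constant of modulus one, which does not affect \eqref{norm}, we make its class purely imaginary. Then
\[
Q_0:=\frac{\sigma+\ol\sigma}2
\]
is a real element of $A_4$. Putting $w=(\sigma-\ol\sigma)/2$, we have by \eqref{norm}
\begin{align}\label{disc}
R=A\oplus Aw,\qquad w^2=\Delta:=Q_0^2-z_0\xi_1\xi_2\xi_3\in A_8.
\end{align}

Let $Z'$ be any normal modification of $Z$ on which $\Phi$ is holomorphic, or more generally any such model bimeromorphic to $Z$. The finite part of the Stein factorization of $Z'\to Y$ is the normalization of $Y$ in the field $\ms M(Z)$ of meromorphic functions. Hence the branch divisor $B\subset Y$ does not depend on $Z'$. In particular it is the branch divisor of the model $Z_4\to Y$ used in \cite{Hon10}.

\begin{proposition}\label{prop:B}
{\rm(i)} The base ideal of $|2F|$ is the ideal of $N$, so $\Phi$ becomes a morphism on the blowup of $Z$ along $C_1\cup\ol C_1$.

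{\rm(ii)} $Z$ is Moishezon, $\Phi$ has degree two over $Y$, and $B$ is the divisor of $\Delta$.
\end{proposition}

\begin{proof}
(i) All elements of $R_2$ vanish on $N$. The sections $z_1,z_2$ have no common zero outside $C$, and $v_1,v_2$ have none on $E\setminus N$, since $P$ is trivial on $E$. Along $C_1$, the sections $v_1,v_2$ induce sections of the trivial bundle $2F\otimes I/I^2$ of rank two. These are linearly independent because $\rho(v_1),\rho(v_2)$ are so on $C_1$. They therefore form a frame, and $v_1,v_2$ generate $I$ near $C_1$. The same holds for $\ol C_1$.

(ii) Let $\theta\in\ms M(Z)$ have polar divisor $D$. By \eqref{conj}, $D+\ol D=(g)$ for some $g\in R_m$, and then $\theta g\in R_m$. So $\theta$ is a ratio of two elements of $R_m$. By \eqref{disc}, $\ms M(Z)=\CC(Y)(w/z_1^2)$, and this is a quadratic extension of $\CC(Y)$. This proves the first two claims.

Next, $\Delta$ is square-free in $A$. For suppose $g^2$ divides $\Delta$, with $g$ homogeneous of positive weight. Then $w/g$ is a meromorphic section of $mF$ for some $m\le3$, and its square is holomorphic. Hence $w/g\in R_m=A_m$, so $w\in A$, a contradiction.

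The set $Y\setminus l$ is covered by the two affine $3$-spaces $\{u_1=1\}$ and $\{u_2=1\}$. On each of them $\Delta$ is a square-free polynomial. So the hypersurface $w^2=\Delta$ over it is normal, and it is branched exactly along $\Delta=0$. As $l$ has codimension two in $Y$, we conclude $B=(\Delta)$.
\end{proof}

\subsection{The quadric through the double curves}
It remains to characterize $Q_0$ as in \cite{Hon10}. Identify $C_1$ with $l$ by $(\rho(v_1):\rho(v_2))$. By (R1), the restriction to $l$ of a form $g$ on $Y$ becomes $\rho(g)|_{C_1}$. By (R3), $Q_0|_l$ then vanishes exactly at the two distinct points $\Phi(C_2)$ and $\Phi(\ol C_2)$. These are conjugate, so
\begin{align}\label{definite}
Q_0\text{ does not vanish at any real point of }l.
\end{align}
Consider the five surfaces
\[
T_j=\{z_0=z_j=0\}\ \ (j=1,2),\qquad T_{i+2}=Y\cap\{\xi_i=0\}\ \ (i=1,2,3).
\]
The first two are planes meeting along $l$. By (R2), $\xi_i|_l\ne0$, so the other three are quadric cones whose vertices are real points of $l$. On each $T_\nu$ we have $\Delta=Q_0^2$, and $Q_0$ is not identically zero by \eqref{definite}. Thus $B|_{T_\nu}=2\ms C_\nu$, where $\ms C_\nu$ is the divisor of $Q_0$ on $T_\nu$. The curves $\ms C_1,\dots,\ms C_5$ are the \emph{double curves} of \cite[Section 4.1]{Hon10}.

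\begin{proposition}\label{prop:Q}
The double curves are reduced. A quadratic form on $Y$ vanishes on all five of them if and only if it is a constant multiple of $Q_0$.
\end{proposition}

\begin{proof}
Let $L$ be the twistor line through the conjugate nodes $C_1\cap\ol C_2$ and $\ol C_1\cap C_2$. Both nodes lie on $D_1$, which has degree one, so $L\subset D_1\cap\ol D_1$. Hence $u_1,\sigma,\ol\sigma$ vanish on $L$, and $\Phi(L)\subset\ms C_1$. As $L\not\subset C$, the section $u_2|_L$ has simple zeros at the two nodes and no others. By Proposition \ref{prop:B} (i), $\Phi|_L$ is therefore given by a free linear system of degree $4-2=2$. Its image is not a line, since a real line in $T_1$ meets $l$ in a real point, contrary to \eqref{definite}. So $\Phi$ maps $L$ isomorphically onto $\ms C_1$, which is thus a smooth conic without real points. The same holds for $\ms C_2$.

For $\nu\ge3$ it follows that $Q_0$ has two simple zeros on the real line $T_1\cap T_\nu$. This line is a ruling of the cone $T_\nu$. Since $\ms C_\nu$ avoids the vertex, each of its components meets the ruling. Hence $\ms C_\nu$ is reduced.

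Now let $Q\in A_4$ vanish on the five curves. On the normal surface $T_\nu$ the function $Q/Q_0$ is holomorphic, hence constant. The vertices of the cones lie on $T_1\cap T_2$ and $Q_0$ does not vanish there, so the five constants have a common value $c$. Then $Q-cQ_0$ is divisible in $A$ by each of $u_1,u_2,\xi_1,\xi_2,\xi_3$. These are primes of $A$, and they are pairwise non-proportional by Proposition \ref{prop:div}. Their product has weight $8>4$, so $Q=cQ_0$.
\end{proof}

\subsection{The main theorem}
We can now collect the results.

\begin{theorem}\label{thm:main}
Let $Z$ be any twistor space on $4\CP^2$ which contains the surface $S$ of Section \ref{s:S} as a real member of $|F|$. Then the anticanonical map of $Z$ has degree two onto the scroll $Y=\{z_0^2=z_1z_2\}\subset\CP^4$. There is a real quadratic form $Q$ which vanishes on the five double curves but not on $Y$, and it is unique up to a real factor and a multiple of $z_0^2-z_1z_2$. For any such $Q$, the branch divisor $B$ is the intersection of $Y$ with the quartic hypersurface
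\begin{align}\label{main}
z_0z_3z_4f=Q^2,
\end{align}
where $z_3=\xi_1$, $z_4=\xi_2$, and the real linear form $f$ is a non-zero multiple of $\xi_3$. The forms $z_0,\dots,z_4$ are homogeneous coordinates on $\CP^4$ if and only if $y_1/y_2\notin\RR$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:Q}, the forms $Q$ in question are exactly those with $Q|_Y=cQ_0$ for some $c\in\RR\setminus\{0\}$. With $f=c^2\xi_3$ we have $Q^2-z_0z_3z_4f=c^2\Delta$ on $Y$. So all claims but the last follow from Proposition \ref{prop:B}.

The kernel of $\rho$ on $R_2$ is spanned by $z_0,z_1,z_2$. Hence $z_0,\dots,z_4$ is a basis of $R_2$ if and only if $\rho(\xi_1)$ and $\rho(\xi_2)$ are linearly independent. By (R2) and Proposition \ref{prop:S} (ii), this means $a_1\ne a_2$. Since $a_1/a_2=\ol y_1y_2/(y_1\ol y_2)$, this is equivalent to $y_1/y_2\notin\RR$.
\end{proof}

\begin{remark}\label{rem:coord}
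{\em Theorem 4.5 of \cite{Hon10} is stated with $z_0,\dots,z_4$ as coordinates. This rests on Proposition 4.2 there, which says that $z_0,z_1,z_2$ and any two of the $\xi_i$ form a basis. As we have just seen, that assertion needs the ratios $y_i/y_j$ $(i\ne j)$ to be non-real, a condition not imposed in the construction of $S$. Whenever $z_0,\dots,z_4$ are coordinates, Theorem \ref{thm:main} is Honda's theorem together with his identification of $f$ \cite[Proposition 4.6]{Hon10}. In the remaining cases \eqref{main} still defines $B$, with $z_3$ and $z_4$ read as linear forms.}
\end{remark}

\end{document}
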